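# Admissible homomorphisms and their twists

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

To compare the zeta function of a Shimura variety with automorphic $L$-functions, one needs a count of its points modulo $p$ in terms of conjugacy classes. Langlands and Rapoport [LR] conjecture that these points fall into families indexed by *admissible* homomorphisms of gerbes $\phi:\mathscr Q\to\mathscr G_G$. Their main theorem carries this description over to conjugacy classes, and it has two parts.

- Theorem 5.21 of [LR] determines which stable classes $\varepsilon_0$ come from an admissible pair $(\phi,\varepsilon)$.
- Theorem 5.25 of [LR] says that local classes $(\gamma,\delta)$ over such an $\varepsilon_0$ come from a pair exactly when their Kottwitz invariant is trivial, and it counts the pairs.

Their proofs rest on Theorem 5.3 of [LR], that every admissible homomorphism comes from a special point. We give short proofs of all three results, under the original hypotheses. They appear below as Theorems 5.1, 5.2 and 4.1. From [LR] we assume only definitions. The definition of $\mathscr Q$ there contains a known error, so we use Reimann's corrected one [Re].

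The original argument moves $\phi$ step by step into a rational torus of $G$. It passes to the quasi-split inner form, finds a rational element in a rational conjugacy class, and transfers a torus back by means of Langlands's obstruction. It then changes the torus three more times. The process is repeated for pairs. Since this moves $\varepsilon_0$, one must also prove that the Kottwitz invariant is unchanged. The later treatments known to us ([Mi], [Ki], [Le1], [Le2], [KSZ]) quote this argument or adapt it to more general groups and levels.

Two observations remove these steps.

First, there is no need to embed a torus in advance. Take any maximal torus $T$ of the automorphism group of $\phi$. For a suitable cocharacter $\mu$ of $T$, the quotient of $\phi$ by the standard homomorphism $\psi_\mu$ is an ordinary Galois cocycle in $G$. One application of the Hasse principle trivializes it. The trivialization gives at once the rational embedding of $T$, the special point, and the equality $\phi=\psi_{T,\mu}$.

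Second, pairs can be counted by twisting a homomorphism that need not itself be admissible. One can therefore stay inside the centralizer of the given $\varepsilon_0$. The Kottwitz invariant is then the obstruction to globalizing a family of local twists, which proves both implications together. The count does not use the theorem on special points.

Thus Lemmas 5.4–5.7, 5.9, 5.12, 5.17, 5.18, 5.22 and 5.23 of [LR] are not needed, nor are Weil numbers. We keep three ideas from [LR]: the Iwasawa decomposition at $p$, Deligne's form of the Hasse principle, and twisting combined with Kottwitz's exact sequence. Starting from an arbitrary maximal torus of an automorphism group is also how Kisin constructs CM liftings [Ki]. The count is close in spirit to Kottwitz's theory of $B(F,G)$ [K5], which we do not use.

In §2 we fix the gerbes and state the general results on reductive groups that we cite. Four local lemmas follow in §3. Special points are treated in §4 and admissible pairs in §5.

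Throughout, $(G,X_\infty)$ is a Shimura datum with $G_{\rm der}$ simply connected, and $G_{\rm ab}=G/G_{\rm der}$. The level at $p$ is hyperspecial, given by a reductive model of $G$ over $\mathbb Z_p$. We fix embeddings $\overline{\mathbb Q}\subset\overline{\mathbb Q}_v$ and write $\Gamma(v)\subset\Gamma$ for the Galois groups. Complex conjugation is $\iota$, and $l$ always denotes a prime different from $p$.

Let $\mathfrak k$ be the completion of $\mathbb Q_p^{\rm un}$, with integers $\mathcal O$ and Frobenius $\sigma$, and put $K=G(\mathcal O)$. Let $\mathscr M$ be the geometric conjugacy class of the minuscule cocharacters $\mu_h$, $h\in X_\infty$, and let $\mu_{\rm ab}$ be their image in $G_{\rm ab}$. We fix $n$ such that the unramified extension $L_n$ of $\mathbb Q_p$ of degree $n$ contains the reflex field.

## 2. Gerbes and Galois cohomology

We use Galois gerbes as in [LR], §2. For a group $H$ over $k$ put $\mathscr G_H=H(\bar k)\rtimes{\rm Gal}(\bar k/k)$. Homomorphisms to $\mathscr G_H$ are *equivalent* if they are conjugate under $H(\bar k)$. The restriction of $\phi$ to the kernel of its source is written $\phi^\Delta$. If $\phi^\Delta$ is central in $H$, conjugation by $\phi$ defines an inner form $H_\phi$ of $H$, and the definitions give:

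**(2.a)** *The map $a\mapsto a\phi$ is a bijection from $H^1(k,H_\phi)$ to the set of classes of homomorphisms that agree with $\phi$ on the kernel.*

There is a local gerbe at each place.

- At $l$ it is $\Gamma(l)$, and $\xi_l$ denotes $\rho\mapsto1\rtimes\rho$.
- At $p$ it is the Dieudonné gerbe $\mathscr D$, the limit of the gerbes defined by the local fundamental classes. Its kernel has character group $\mathbb Q$.
- At infinity it is $\mathscr W$, generated by $\mathbb C^\times$ and an element $w$ over $\iota$ with $w^2=-1$. A cocharacter $\mu$ of a real torus defines $\xi_\mu$ by $\xi_\mu^\Delta=\mu+\iota\mu$ and $\xi_\mu(w)=\mu(-1)\rtimes\iota$. We write $\xi_h$ for $\xi_{\mu_h}$.

For a totally imaginary finite Galois extension $L/\mathbb Q$, let $Q^L$ be the torus whose cocharacter group is the ${\rm Gal}(L/\mathbb Q)$-module with generators $\nu_\infty,\nu_p$ and the following relations: $\nu_v$ is fixed by $D_v={\rm Gal}(L_v/\mathbb Q_v)$, and
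$$\sum_{\rho\bmod D_\infty}\rho\nu_\infty+\sum_{\rho\bmod D_p}\rho\nu_p=0 .$$
The transition maps respect $\nu_\infty$ and $\nu_p/|D_p|$. The gerbe $\mathscr Q$ has kernel $Q=\varprojlim Q^L$. It comes with homomorphisms $\zeta_v$ from the local gerbes to its localizations, with $\zeta_\infty^\Delta=\nu_\infty$ and $\zeta_p^\Delta=\nu_p/|D_p|$ ([Re], Appendix B2). We write $\phi_v=\phi\circ\zeta_v$. Our signs are those of [LR].

For $H$ connected reductive, let $\pi_1(H)=X^*(Z(\hat H))$ be the cocharacter lattice modulo the coroots. It is unchanged by inner twisting. We denote a cocharacter and its class in $\pi_1(H)$ by the same letter. A bar denotes the average under $\Gamma(p)$. We cite the following results.

**(2.b)** There are functorial maps ${\rm inv}_v:H^1(\mathbb Q_v,H)\to(\pi_1(H)_{\Gamma(v)})_{\rm tors}$. They are bijective for finite $v$, and for tori they are the Tate–Nakayama isomorphisms. A family $(a_v)$, trivial almost everywhere, comes from $H^1(\mathbb Q,H)$ if and only if $\sum{\rm inv}_v(a_v)=0$ in $\pi_1(H)_\Gamma$ ([K3], 1.2, 2.6; [Bo]).

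**(2.c)** The set $\ker^1(\mathbb Q,H)$ of locally trivial classes is in bijection with the dual of $\ker^1(\mathbb Q,Z(\hat H))$, compatibly with surjections from $H$ to tori ([K1], §4).

**(2.d)** If $H$ is semisimple and simply connected, then $H^1(\mathbb Q_v,H)=1$ for finite $v$, and $H^1(\mathbb Q,H)\to H^1(\mathbb R,H)$ is injective. This includes type $E_8$, so (2.b) and (2.c) hold for all types. If $T$ is a torus, then $T(\mathbb Q)$ is dense in $T(\mathbb R)$, and $H^1(\mathbb Q,T)\to H^1(\mathbb R,T)$ is surjective ([PR], Chapters 6, 7).

**(2.e)** Call a maximal torus *elliptic* if it is anisotropic modulo the centre. Such tori exist over $\mathbb Q_p$, and over $\mathbb R$ any two are conjugate. An inner form of a compact real group has a compact maximal torus ([Sh], Corollary 2.9). Maximal tori given at finitely many places are, up to local conjugacy, the localizations of one maximal $\mathbb Q$-torus ([PR], Chapters 6, 7).

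**(2.f)** Let $B(H)$ be the set of $\sigma$-conjugacy classes in $H(\mathfrak k)$. Kottwitz's homomorphism $\tilde\kappa_H$ maps $H(\mathfrak k)$ to the inertia coinvariants of $\pi_1(H)$ and induces $\kappa_H:B(H)\to\pi_1(H)_{\Gamma(p)}$. For unramified $H$ it sends $p^\lambda=\lambda(p)$ to $\lambda$ and kills $H(\mathcal O)$ and the unipotent elements. The class of $b$ is determined by $\kappa_H(b)$ and the conjugacy class of its Newton cocharacter $\nu_b$. The image of $\nu_b$ in $\pi_1(H)_{\mathbb Q}$ is the average of $\kappa_H(b)$. The same holds over $L_n$, with $\sigma^n$ in place of $\sigma$. The common sign of the ${\rm inv}_v$ is chosen, as in [LR], so that ${\rm inv}_p(a)=\kappa_H(a_\sigma)$ for an unramified cocycle $a$ ([K2]; [K4], 4.13 and §7; [RR], 1.15).

**(2.g)** Every $\theta:\mathscr D\to\mathscr G_H$ is equivalent to an unramified one, that is, one defined over $\mathbb Q_p^{\rm un}$. An unramified $\theta$ sends the standard lift of Frobenius to an element $F=b\sigma$ with $\nu_b=-\theta^\Delta$. This gives a functorial bijection between classes of $\theta$ and $B(H)$ ([K4], §3 and Appendix B; see also [KSZ], §2.2).

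One calls $b$ *basic* if $\nu_b$ is central. By (2.f), a basic class is determined by $\kappa_H$.

The homomorphisms $\psi_\mu$ enter the definition of admissibility. We recall their construction through an induced torus, following [Re].

**Lemma 2.1.** *To a $\mathbb Q$-torus $T$ and $\mu\in X_*(T)$ is attached a class of homomorphisms $\psi=\psi_\mu:\mathscr Q\to\mathscr G_T$, functorial in $(T,\mu)$. It satisfies $\psi_\infty\sim\xi_\mu$ and $\psi_l\sim\xi_l$, and the class of $\psi_p$ in $B(T)$ has $\kappa_T=\mu$. In particular $\psi_p^\Delta=-\bar\mu$.*

*Proof.* Let $L$ split $T$. Then $(T,\mu)$ receives a unique homomorphism from $(R,e)$, where $R={\rm Res}_{L/\mathbb Q}\mathbb G_m$ and $e$ is the standard generator of the Galois module $X_*(R)$. So it suffices to treat $(R,e)$.

Define $Q^L\to R$ by $\nu_\infty\mapsto\sum_{D_\infty}\rho e$ and $\nu_p\mapsto-\sum_{D_p}\rho e$. The obstruction to extending this to $\mathscr Q$ lies in $H^2(\mathbb Q,R)={\rm Br}(L)$. It vanishes at $l$ because $\zeta_l$ exists. At $p$ and $\infty$ it is the cup product of a fundamental class with a norm, so it vanishes there too. Hence it is zero.

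Since $H^1$ of $R$ vanishes globally and locally, the extension is unique up to equivalence and has the stated form at $l$ and $\infty$. Uniqueness also gives independence of $L$. At $p$ the Newton cocharacter is $\bar e$, and this determines $\kappa_R$ because $X_*(R)_{\Gamma(p)}$ is torsion-free. ∎

The next lemma is Deligne's remark recorded as Lemma 5.13 of [LR].

**Lemma 2.2.** *A class in $H^1(\mathbb Q,G)$ that is trivial in $H^1(\mathbb Q,G_{\rm ab})$ and in $H^1(\mathbb R,G)$ is trivial.*

*Proof.* Lift it to $z\in H^1(\mathbb Q,G_{\rm der})$. The fibres of $H^1(k,G_{\rm der})\to H^1(k,G)$ are the orbits of $G_{\rm ab}(k)$. The elements of $G_{\rm ab}(\mathbb R)$ that move $z_\infty$ to $1$ form a coset of the open image of $G(\mathbb R)$. By (2.d) this coset contains a rational point, and that point moves $z$ to $1$. ∎

## 3. Local lemmas

We begin at infinity. Let $\theta:\mathscr W\to\mathscr G_G$ be equivalent to $\xi_h$, with $h\in X_\infty$. The elements $\mu_h(-1)$ and $h(i)$ agree modulo the centre, so $G_\theta$ is compact modulo its centre.

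**Lemma 3.1.** (a) *The elements of $G_\theta(\mathbb R)$ are semisimple. Two of them that are conjugate in $G(\mathbb C)$ are conjugate in $G_\theta(\mathbb R)$.*

(b) *If $\mu\in\mathscr M$ factors through a maximal $\mathbb R$-torus of $G_\theta$, then some $u\in G(\mathbb C)$ conjugates $(\theta,\mu)$ to $(\xi_h,\mu_h)$.*

*Proof.* We may take $\theta=\xi_h$. Then $\mu_h$ also factors through a maximal $\mathbb R$-torus of $G_\theta$. In a group that is compact modulo its centre, every real point lies in a maximal $\mathbb R$-torus, these tori are conjugate over $\mathbb R$, and the whole Weyl group is represented by real points. Finally, conjugate elements or cocharacters of one maximal torus are conjugate under the Weyl group. ∎

For the rest of this section we work over $\mathbb Q_p$. Fix a maximal torus $T_0$ and a Borel subgroup $T_0U$ over $\mathbb Z_p$, with simple roots $\Sigma$. Let $\Omega$ be the Weyl orbit $\mathscr M\cap X_*(T_0)$. Its dominant element $\mu_0$ is fixed by $\sigma^n$. For $b\in G(\mathfrak k)$ put
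$$X_p(b)=\{g\in G(\mathfrak k)/K:\ g^{-1}b\sigma(g)\in Kp^{\mu_0}K\}.$$

By a *Levi subgroup* $M$ we mean the centralizer of a split torus. It is $G(\mathbb Q_p)$-conjugate to a standard one, with simple roots $\Sigma_M\subset\Sigma$. Then $\pi_1(M)$ is an extension of $\pi_1(G)=X_*(G_{\rm ab})$ by the free abelian group on the $\alpha^\vee$, $\alpha\in\Sigma\setminus\Sigma_M$. In particular it is torsion-free.

The next lemma is the minuscule case of results of Kottwitz and Rapoport ([KR], §4). Its first half is the argument of [LR], Lemma 5.11.

**Lemma 3.2.** *Let $M$ be a Levi subgroup and $b\in M(\mathfrak k)$. If $X_p(b)\ne\emptyset$, then $\kappa_M(b)=\lambda$ for some cocharacter $\lambda\in\mathscr M$ of $M$. If $b$ is basic in $M$, the converse holds.*

*Proof.* Take $M$ standard. Suppose $X_p(b)\neq\emptyset$. By the Iwasawa decomposition, a point of it has a representative $g$ in the standard parabolic subgroup with Levi factor $M$. Write $g^{-1}b\sigma(g)=up^\lambda k$ with $u\in U(\mathfrak k)$ and $k\in M(\mathcal O)$. Projecting to $M$ gives $\kappa_M(b)=\lambda$. Since $U(\mathfrak k)p^\lambda K$ meets $Kp^{\mu_0}K$, the dominant conjugate of $\lambda$ is $\le\mu_0$ ([BT], 4.4.4). As $\mu_0$ is minuscule, $\lambda\in\Omega$.

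Conversely, take $\lambda\in\Omega$ dominant for $M$. It lies in the closure of the fundamental alcove $C$ of $M$. So $C-\lambda=yC$ for some $y$ in the Weyl group of $M$, and the affine map $x\mapsto\lambda+y\sigma x$ preserves $C$. For sufficiently divisible $r$, its $r$-th power is a translation by some $\eta$. Since this translation preserves $C$, $\eta$ is central in $M$.

Let $\dot y\in M(\mathcal O)$ represent $y$. Then $(p^\lambda\dot y\sigma)^r\in p^\eta T_0(\mathcal O)\sigma^r$. So $p^\lambda\dot y\in Kp^{\mu_0}K$ is basic in $M$ with $\kappa_M=\lambda$, and it is therefore $\sigma$-conjugate to $b$. ∎

For a semisimple $\varepsilon\in G(\mathbb Q_p)$, let $\nu_\varepsilon$ be the fractional cocharacter that acts, in every representation, with weight ${\rm val}_p(c)$ on the $c$-eigenspace of $\varepsilon$. It is defined over $\mathbb Q_p$ and is central in the centralizer of $\varepsilon$. If $\varepsilon$ lies in a Levi subgroup $M$, pairing with the characters of $M$ shows that
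$$\tilde\kappa_M(\varepsilon)=\nu_\varepsilon\quad\text{in }\pi_1(M)_{\mathbb Q}.\tag{3.a}$$

**Lemma 3.3.** *Let $b\in G(\mathfrak k)$ commute with $\varepsilon$, and suppose $\kappa_G(b)=\mu_{\rm ab}$. Then $\varepsilon^{-1}(b\sigma)^n$ has a fixed point on $G(\mathfrak k)/K$ if and only if $n\nu_b=\nu_\varepsilon$.*

*Proof.* Write $\varepsilon^{-1}(b\sigma)^n=b'\sigma^n$. Over $\mathfrak k$, any representation is a sum of pieces, stable under $b\sigma$ and $\varepsilon$, on which $b\sigma$ has a single slope $t$ and the eigenvalues of $\varepsilon$ have a single valuation $s$. As the two operators commute, $b'\sigma^n$ has slope $nt-s$ on such a piece. So the Newton cocharacter of $b'$ over $L_n$ is $n\nu_b-\nu_\varepsilon$. A fixed point gives a lattice preserved by $b'\sigma^n$, and so forces this to vanish.

Conversely, suppose it vanishes. Put $N=1+\sigma+\dots+\sigma^{n-1}$. In the torsion-free group $\pi_1(G)$, (3.a) gives $\tilde\kappa_G(\varepsilon)=n\bar\mu_{\rm ab}=N\mu_{\rm ab}$. Writing $\tilde\kappa_G(b)=\mu_{\rm ab}+(\sigma-1)x$, we get
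$$\tilde\kappa_G(b')=N\tilde\kappa_G(b)-N\mu_{\rm ab}=(\sigma^n-1)x .$$
By (2.f) over $L_n$, the element $b'\sigma^n$ is conjugate to $\sigma^n$, which has a fixed point. ∎

The last lemma is needed only for the words "defined over $L_n$" in Theorem 5.1; see the Note at the end of §5. It is a variant of the converse to Mazur's inequality ([W], [G]), and the descent by reflections is in the spirit of [G].

**Lemma 3.4.** *Let $M$ be the centralizer of a split torus $A$, and let $\nu\in X_*(A)_{\mathbb Q}$. Suppose that the class of $n\nu$ lies in $\pi_1(M)$, and that $\nu=\bar\lambda_0$ in $\pi_1(M)_{\mathbb Q}$ for a cocharacter $\lambda_0\in\mathscr M$ of $M$. Then $\lambda_0$ can be chosen defined over $L_n$.*

*Proof.* Conjugate $A$ into $T_0$ by $G(\mathbb Q_p)$, so that a generic point of $X_*(A)_{\mathbb Q}$ near $\nu$ becomes dominant. Then $M$ is standard, $\nu$ is dominant, and we may take $\lambda_0\in\Omega$. Put $\tau=\sigma^n$.

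For $\lambda\in\Omega^\tau$ and a $\sigma$-orbit $O\subset\Sigma\setminus\Sigma_M$, let $c_O(\lambda)\in\mathbb Z$ be the sum of the coefficients of the $\alpha^\vee$, $\alpha\in O$, in $\lambda-\lambda_0$. Both $n\bar\lambda$ and $n\bar\lambda_0$ lie in $\pi_1(M)$, so $nc_O(\lambda)/|O|$ is an integer. Hence $c_O(\lambda)$ is divisible by $e_O=|O|/\gcd(n,|O|)$, the size of a $\tau$-orbit in $O$.

Choose $\lambda\in\Omega^\tau$ minimal in the dominance order subject to $c_O(\lambda)\ge0$ for all $O$. This is possible since $\mu_0$ satisfies the inequalities. Let $J$ be the union of $\Sigma_M$ and the orbits with $c_O(\lambda)>0$.

Suppose $\langle\alpha,\lambda\rangle>0$ for some $\alpha\in J$. Then every root in the $\tau$-orbit of $\alpha$ has value $1$ on $\lambda$. These roots are pairwise orthogonal, since no root has value $2$. So subtracting their coroots from $\lambda$ gives a smaller element of $\Omega^\tau$. It still satisfies the inequalities, because at most one $c_O$ changes, and that one is a positive multiple of $e_O$ and drops by $e_O$. This contradicts minimality.

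Thus $\langle\alpha,\bar\lambda-\nu\rangle\le0$ for all $\alpha\in J$, while $\bar\lambda-\nu$ lies in the span of the coroots of $J$. The inverse of a Cartan matrix has nonnegative entries, so all coefficients of $\bar\lambda-\nu$ are $\le0$. Its coefficient at $\alpha\in O$ is $c_O(\lambda)/|O|$. So every $c_O(\lambda)$ vanishes, and $\bar\lambda=\nu$ in $\pi_1(M)_{\mathbb Q}$. ∎

## 4. Admissible homomorphisms and special points

A homomorphism $\phi:\mathscr Q\to\mathscr G_G$ is *admissible* if it satisfies four conditions.

**(4.a)** Its image in $\mathscr G_{G_{\rm ab}}$ is equivalent to $\psi_{\mu_{\rm ab}}$.

**(4.b)** $\phi_\infty\sim\xi_h$ for $h\in X_\infty$.

**(4.c)** $\phi_l\sim\xi_l$ for all $l$.

**(4.d)** $X_p(b)\neq\emptyset$, where $b$ is attached to $\phi_p$ by (2.g).

Let $I_\phi$ be the centralizer of $\phi^\Delta$ in $G_{\overline{\mathbb Q}}$, with the $\mathbb Q$-structure given by conjugation by $\phi$. It is connected and reductive, of the same rank as $G$. The group $I_\phi(\mathbb Q)$ is the centralizer of $\phi$.

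If $T\subset G$ is a maximal $\mathbb Q$-torus and $\mu\in X_*(T)$, let $\psi_{T,\mu}$ be the composite of $\psi_\mu$ with $\mathscr G_T\subset\mathscr G_G$. Call it *special* if $\mu=\mu_h$ for some $h\in X_\infty$ that factors through $T$.

**Theorem 4.1.** *A homomorphism $\phi$ is admissible if and only if it is equivalent to a special one $\psi_{T,\mu}$. The equivalence can be chosen to carry any given maximal $\mathbb Q$-torus of $I_\phi$ to $T$.*

*Proof.* A special homomorphism satisfies (4.a)–(4.c) by Lemma 2.1. Its element $b$ is basic in the centralizer of the maximal split subtorus of $T_{\mathbb Q_p}$, so Lemma 3.2 gives (4.d).

Now let $\phi$ be admissible. Let $T$ be a maximal $\mathbb Q$-torus of $I_\phi$, and let $j:T_{\overline{\mathbb Q}}\to G_{\overline{\mathbb Q}}$ be the inclusion. By definition,
$$\phi(q)\,j(t)\,\phi(q)^{-1}=j(\rho t)\qquad\text{for } q\in\mathscr Q\text{ over }\rho\in\Gamma,\tag{4.e}$$
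and likewise at each place. The map $\phi^\Delta$ is central in $I_\phi$, so $\phi^\Delta=j\circ f$ for a homomorphism $f:Q\to T$. By (4.e), $f$ is defined over $\mathbb Q$.

*The choice of $\mu$.* Let $A$ be the maximal split subtorus of $T_{\mathbb Q_p}$. Then $\nu=-f\circ\zeta_p^\Delta$ lies in $X_*(A)_{\mathbb Q}$. We look for $\mu\in X_*(T)$ with
$$j\mu\in\mathscr M,\qquad\bar\mu=\nu.\tag{4.f}$$
In proving (4.f) we may conjugate $(\phi_p,j)$ by $G(\overline{\mathbb Q}_p)$.

Choose $\chi\in X_*(A)$ such that $j\chi$ and $j(A)$ have the same centralizer $M$. The conjugacy class of $j\chi$ is $\Gamma(p)$-stable by (4.e). So its dominant representative in $X_*(T_0)$ is defined over $\mathbb Q_p$, and we may assume that $j\chi$ is this representative. Then $M$ is a Levi subgroup, and (4.e) shows that $\phi_p$ takes values in $\mathscr G_M$. It follows that $j:X_*(T)\to\pi_1(M)$ is $\Gamma(p)$-equivariant.

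By (4.d) and Lemma 3.2, the class of $\phi_p$ in $B(M)$ has $\kappa_M=\lambda$ with $\lambda\in\mathscr M$. Choose $\mu$ with $j\mu$ conjugate to $\lambda$ in $M$. Then $\bar\mu$ and $\nu$ lie in $X_*(A)_{\mathbb Q}$, and both map to $\bar\lambda\in\pi_1(M)_{\mathbb Q}$. They are equal, because $j(A)$ is central in $M$. This proves (4.f).

At infinity put $\theta=\phi_\infty$. By (4.e), $j$ embeds $T_{\mathbb R}$ in $G_\theta$ over $\mathbb R$. Lemma 3.1(b) gives $u\in G(\mathbb C)$ conjugating $(\theta,j\mu)$ to $(\xi_h,\mu_h)$. It conjugates $j(\mu+\iota\mu)$ to $\mu_h+\iota\mu_h=\xi_h^\Delta$, so $\mu+\iota\mu=f\circ\zeta_\infty^\Delta$. The $\mathbb Q$-homomorphisms $f$ and $\psi_\mu^\Delta$ thus agree on $\nu_\infty$ and $\nu_p$. Hence $f=\psi_\mu^\Delta$.

*Division by $\psi_\mu$.* Write $\psi_\mu(q)=t_q\rtimes\rho$, and put
$$z(q)=j(t_q)^{-1}\phi(q).$$
By (4.e),
$$z(q)z(q')=j\big(t_q\,\rho(t_{q'})\big)^{-1}\phi(qq')=z(qq').$$
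Moreover $z$ is trivial on $Q$. So $z$ is a continuous $1$-cocycle of $\Gamma$ in $G(\overline{\mathbb Q})$.

Its class is trivial in $H^1(\mathbb Q,G_{\rm ab})$. Indeed, $T\to G_{\rm ab}$ is defined over $\mathbb Q$ by (4.e) and sends $\mu$ to $\mu_{\rm ab}$, so this is condition (4.a).

Its class is also trivial at infinity. Choose $s\in T(\mathbb C)$ with $\psi_\mu\circ\zeta_\infty=s\xi_\mu s^{-1}$. Then (4.e) gives
$$z(\zeta_\infty(w))=j(s)^{-1}\cdot j\mu(-1)\,\theta(w)\cdot j(s).$$
Since $\mu_h(-1)\xi_h(w)=1\rtimes\iota$, the element $g=uj(s)$ satisfies
$$g\,z(\zeta_\infty(w))\,g^{-1}=1\rtimes\iota,\qquad{\rm ad}\,g\circ j\mu=\mu_h.\tag{4.g}$$

By Lemma 2.2, $z$ is a coboundary. Conjugate $(\phi,j)$ by $G(\overline{\mathbb Q})$ so that $z(q)=1\rtimes\rho$, and change $g$ accordingly. Then $\phi(q)=j(t_q)\rtimes\rho$. Now (4.e) says that $j$ is defined over $\mathbb Q$, and (4.g) says that $g\in G(\mathbb R)$. So $h'={\rm ad}\,g^{-1}\circ h$ lies in $X_\infty$ and has $\mu_{h'}=j\mu$. It therefore factors through $j(T)$, and $\phi=\psi_{j(T),\mu_{h'}}$. ∎

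## 5. Admissible pairs and their enumeration

Let $\phi$ be admissible and $\varepsilon\in I_\phi(\mathbb Q)$. Conjugate $(\phi_p,\varepsilon)$ so that $\phi_p$ is unramified. This gives commuting elements $F=b\sigma$ and $\varepsilon'\in G(\mathfrak k)$, well defined up to simultaneous conjugacy. The pair $(\phi,\varepsilon)$ is *admissible* if $\varepsilon'^{-1}F^n$ has a fixed point on $G(\mathfrak k)/K$. (The further equation $\varepsilon y=y\gamma$ in [LR] only defines $\gamma$, since $y$ lies in a torsor under $G(\mathbb A_f^p)$.) Two pairs are *equivalent* if they are conjugate under $G(\overline{\mathbb Q})$.

Let $\gamma=(\gamma_l)$ with $\gamma_l\in G(\mathbb Q_l)$. Let $\delta\in G(L_n)$, and put $N\delta=\delta\sigma(\delta)\cdots\sigma^{n-1}(\delta)$. The pair *gives rise to* $(\gamma,\delta)$ if

- $(\phi_l,\varepsilon)$ is $G(\overline{\mathbb Q}_l)$-conjugate to $(\xi_l,\gamma_l)$ for all $l$, and
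- $(F,\varepsilon')$ is $G(\mathfrak k)$-conjugate to $(\delta\sigma,N\delta)$.

By Lemma 3.1(a), $\varepsilon$ is always semisimple. Fix a semisimple $\varepsilon_0\in G(\mathbb Q)$ with centralizer $H$, and put $H_1=H\cap G_{\rm der}$. As $G_{\rm der}$ is simply connected, both groups are connected, and stable conjugacy means conjugacy over the algebraic closure. There is an exact sequence
$$0\to\pi_1(H_1)\to\pi_1(H)\to\pi_1(G)\to0 .$$

Let $A$ be the maximal $\mathbb Q_p$-split torus in the centre of $H$, and let $M$ be its centralizer in $G_{\mathbb Q_p}$. Call $\varepsilon_0$ *elliptic at infinity* if it lies in an elliptic maximal torus of $G_{\mathbb R}$.

**Theorem 5.1.** *There is an admissible pair $(\phi,\varepsilon)$ with $\varepsilon$ stably conjugate to $\varepsilon_0$ if and only if $\varepsilon_0$ is elliptic at infinity and satisfies:*

$\ast(\varepsilon)$: *there is a cocharacter $\lambda\in\mathscr M$ of $M$, defined over $L_n$, such that $\tilde\kappa_M(\varepsilon_0)=\lambda+\sigma\lambda+\dots+\sigma^{n-1}\lambda$ in $\pi_1(M)$.*

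To state the second theorem, suppose that $\varepsilon_0$ satisfies these two conditions. Let $\gamma_l$ be stably conjugate to $\varepsilon_0$ for all $l$, and conjugate to it for almost all $l$. Let $N\delta$ be stably conjugate to $\varepsilon_0$, and assume the condition $\ast(\delta)$, that $\kappa_G(\delta)=\mu_{\rm ab}$. Define $\alpha_v\in\pi_1(H)_{\Gamma(v)}$ as follows.

- Write $\gamma_l=c_l\varepsilon_0c_l^{-1}$. Then $\alpha_l$ is ${\rm inv}_l$ of the cocycle $c_l^{-1}\rho(c_l)$ in $H$.
- By Steinberg's theorem, $N\delta=c\varepsilon_0c^{-1}$ with $c\in G(\mathfrak k)$. Then $b_\delta=c^{-1}\delta\sigma(c)$ lies in $H(\mathfrak k)$, and $\alpha_p=\kappa_H(b_\delta)$.
- Take $h\in X_\infty$ factoring through $H$. Then $\alpha_\infty=-\mu_h$.

Lift the $\alpha_v$ to elements $\beta_v\in\pi_1(H)$, almost all zero, whose images in $\pi_1(G)$ are $0$, $\mu_{\rm ab}$ and $-\mu_{\rm ab}$ at $l$, $p$ and $\infty$ respectively. The *Kottwitz invariant* $\kappa(\gamma,\delta;\varepsilon_0)$ is the class of $\sum\beta_v$ in $\pi_1(H_1)_\Gamma$, modulo the images of the finite groups
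$$Y_v=\ker\big(\pi_1(H_1)_{\Gamma(v)}\to\pi_1(H)_{\Gamma(v)}\big).$$
This is the definition in [LR], (5.p), written additively: $\beta_v$ is a character of $Z(\hat H)$ that extends the character $\beta'(v)$ there. Finally put
$$i(\varepsilon_0)=\Big|\ker\Big(H^1(\mathbb Q,H)\to H^1(\mathbb Q,G_{\rm ab})\times\prod_vH^1(\mathbb Q_v,H)\Big)\Big| .$$

**Theorem 5.2.** *Under these assumptions, $(\gamma,\delta)$ arises from an admissible pair $(\phi,\varepsilon)$ with $\varepsilon$ stably conjugate to $\varepsilon_0$ if and only if $\kappa(\gamma,\delta;\varepsilon_0)$ is trivial. In that case it arises from exactly $i(\varepsilon_0)$ equivalence classes of pairs.*

In both proofs we conjugate the pairs so that $\varepsilon=\varepsilon_0$. A class of pairs is then an $H(\overline{\mathbb Q})$-conjugacy class of homomorphisms $\phi:\mathscr Q\to\mathscr G_H$. Let $b\in H(\mathfrak k)$ be attached to $\phi_p$, and put
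$$\nu=\nu_{\varepsilon_0}/n\in X_*(A)_{\mathbb Q}.$$
Condition (4.a) implies $\kappa_G(b)=\mu_{\rm ab}$. So Lemma 3.3 gives:

**(5.a)** *The pair $(\phi,\varepsilon_0)$ is admissible if and only if $\phi$ is admissible and $\nu_b=\nu$.*

Note also that, by (3.a), the equation in $\ast(\varepsilon)$ says that $\nu=\bar\lambda$ in $\pi_1(M)_{\mathbb Q}$.

*Proof of necessity in Theorem 5.1.* Let $(\phi,\varepsilon_0)$ be admissible, and let $Z$ be the centre of $G$. The inner form $H_{\phi_\infty}/Z$ of $H_{\mathbb R}/Z$ lies in $G_{\phi_\infty}/Z$, so it is compact. By (2.e), $\varepsilon_0$ is elliptic at infinity.

Since $b\in M(\mathfrak k)$, Lemma 3.2 and (5.a) give $\nu=\bar\lambda_0$ in $\pi_1(M)_{\mathbb Q}$ with $\lambda_0\in\mathscr M$. The class of $n\nu$ lies in $\pi_1(M)$ by (3.a). Lemma 3.4 now gives $\ast(\varepsilon)$. ∎

From now on $\varepsilon_0$ satisfies the two conditions. By (2.e), choose a maximal $\mathbb Q$-torus $T\subset H$ that is elliptic in $H$ at $p$ and elliptic in $G$ at infinity. Put $T_1=T\cap G_{\rm der}$. Choose $\mu\in X_*(T)$ conjugate in $M$ to the $\lambda$ of $\ast(\varepsilon)$, and set
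$$\psi=\psi_{T,\mu}:\mathscr Q\to\mathscr G_T\subset\mathscr G_H .$$
This homomorphism need not be admissible. We examine it at $p$ and at infinity.

The maximal split subtorus of $T_{\mathbb Q_p}$ is $A$. So $\bar\mu$ and $\nu$ are both central in $M$. They have the same class in $\pi_1(M)_{\mathbb Q}$, hence $\bar\mu=\nu$. The element $b_0\in T(\mathfrak k)$ attached to $\psi_p$ is therefore basic in $M$, and Lemmas 2.1 and 3.2 give
$$\nu_{b_0}=\nu,\qquad\kappa_T(b_0)=\mu,\qquad X_p(b_0)\neq\emptyset.\tag{5.b}$$

Every $h\in X_\infty$ factors through an elliptic maximal torus, which can be taken in $H$ if $h$ factors through $H$. By (2.e) we may thus fix an $h$ that factors through $T$, and assume that it is the one defining $\alpha_\infty$. Now $\mu-\mu_h$ lies in $X_*(T_1)$, where $\iota$ acts by $-1$. So $\psi_\infty^\Delta=\xi_h^\Delta$, and in $\mathscr G_T$ we have
$$a_\infty\psi_\infty\sim\xi_h,\qquad\text{where }a_\infty:\iota\mapsto(\mu-\mu_h)(-1).\tag{5.c}$$

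In particular $\psi^\Delta$ is central in $H$. Put $H'=H_\psi$ and $H_1'=\ker(H'\to G_{\rm ab})$. These groups contain $T$ and $T_1$ as $\mathbb Q$-subgroups.

**Lemma 5.3.** *The map $a\mapsto(a\psi,\varepsilon_0)$ is a bijection from the set of $a\in H^1(\mathbb Q,H')$ that are trivial in $H^1(\mathbb Q,G_{\rm ab})$ and equal to $a_\infty$ in $H^1(\mathbb R,H')$, to the set of classes of admissible pairs with $\varepsilon$ stably conjugate to $\varepsilon_0$.*

*Proof.* Let $(\phi,\varepsilon_0)$ be admissible. By (4.b) and (5.a)–(5.c), $\phi^\Delta$ and $\psi^\Delta$ agree on $\nu_\infty$ and $\nu_p$, with values central in $H$. If $\phi(q)=g\rtimes\rho$, then $g\in H$, and so
$$\phi^\Delta\circ\rho\nu_v={\rm ad}\,g\circ\rho(\phi^\Delta\circ\nu_v)=\rho(\psi^\Delta\circ\nu_v)=\psi^\Delta\circ\rho\nu_v .$$
Thus $\phi^\Delta=\psi^\Delta$. By (2.a), it remains to decide when $\phi=a\psi$ is admissible. The equation $\nu_b=\nu$ of (5.a) holds for every such $\phi$.

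Condition (4.a) says that $a$ is trivial in $H^1(\mathbb Q,G_{\rm ab})$. It implies (4.c), because $H^1(\mathbb Q_l,G_{\rm der})=1$. It also implies (4.d): the elements $b$ and $b_0$ then have the same Newton cocharacter and the same $\kappa_G$, so they are $\sigma$-conjugate in $G(\mathfrak k)$.

Condition (4.b) says that some $u\in G(\mathbb C)$ conjugates $\phi_\infty$ to $\xi_h$. Then $\varepsilon_0$ and $u\varepsilon_0u^{-1}$ both lie in $G_{\xi_h}(\mathbb R)$, the centralizer of $\xi_h$. By Lemma 3.1(a) we can therefore take $u\in H(\mathbb C)$. In view of (5.c), condition (4.b) thus says that $a$ localizes to $a_\infty$. ∎

*Proof of sufficiency in Theorem 5.1.* By (2.d), $a_\infty$ comes from a class in $H^1(\mathbb Q,T_1)$. Its image in $H^1(\mathbb Q,H')$ satisfies the conditions of Lemma 5.3. ∎

*Proof of Theorem 5.2.* Consider the following local homomorphisms to $\mathscr G_H$. At $l$ take $\theta_l=c_l^{-1}\xi_lc_l$. At $p$ take $\theta_p$ in the class attached to $b_\delta$. At infinity take $\theta_\infty=\xi_h$. By the definitions, an admissible pair $(\phi,\varepsilon_0)$ gives rise to $(\gamma,\delta)$ if and only if $\phi_v\sim\theta_v$ in $\mathscr G_H$ for all finite $v$.

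The element $\varepsilon_0^{-1}(b_\delta\sigma)^n=c^{-1}\sigma^nc$ has a fixed point, so $\nu_{b_\delta}=\nu$ by Lemma 3.3. Thus $\theta_v$ and $\psi_v$ agree on the kernel at every place. By (2.a), $\theta_v\sim a_v\psi_v$ for a unique $a_v\in H^1(\mathbb Q_v,H')$, and at infinity this is the class in (5.c). Lemma 5.3 identifies the classes of pairs giving rise to $(\gamma,\delta)$ with
$$S=\{a\in H^1(\mathbb Q,H'):\ a\text{ is trivial in }H^1(\mathbb Q,G_{\rm ab})\text{ and localizes to }a_v\text{ for all }v\}.$$

*The invariants of the $a_v$.* Put $m_l=0$, $m_p=\mu$ and $m_\infty=-\mu$, so that $\sum m_v=0$. Then
$${\rm inv}_v(a_v)=\alpha_v-m_v\quad\text{in }\pi_1(H)_{\Gamma(v)}.\tag{5.d}$$
At $l$, conjugation by an element of $T$ turns $\psi_l$ into $\xi_l$, the group $H'$ into $H$, and $a_l$ into the class defining $\alpha_l$. At $p$, take $\theta_p$ and $\psi_p$ unramified. Then $a_p$ has the value $b_\delta b_0^{-1}$ at $\sigma$, and $\tilde\kappa_H$ is a homomorphism that depends only on $H_{\mathfrak k}=H'_{\mathfrak k}$. At infinity, (5.d) is (5.c).

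*Their lifts to $H_1'$.* Let $P_v$ be the preimage of $\alpha_v-m_v$ in $\pi_1(H_1)_{\Gamma(v)}$. It is the coset $\beta_v-m_v+Y_v$. We claim that
$$P_v=\{{\rm inv}_v(\tilde a_v):\ \tilde a_v\in H^1(\mathbb Q_v,H_1')\text{ lifts }a_v\}.\tag{5.e}$$
The inclusion $\supset$ follows from (5.d). For finite $v$, the set $P_v$ consists of torsion elements, so the other inclusion follows from the bijectivity of ${\rm inv}_v$ for $H_1'$ and $H'$.

At infinity, an element of $P_\infty$ is represented by $y=\mu-\mu_h+(\iota-1)x$ for some $x\in X_*(T)$. This $y$ has trivial image in $\pi_1(G)$, so $y\in X_*(T_1)$. The cocycle $\iota\mapsto y(-1)$ in $T_1$ has invariant $y$, and it is cohomologous to $a_\infty$ in $T$. This proves (5.e).

*Conclusion.* The set $S$ is non-empty if and only if some family of lifts $(\tilde a_v)$ comes from $H^1(\mathbb Q,H_1')$. By (2.b) and (5.e), this means that there are $x_v\in P_v$, almost all zero, with $\sum x_v=0$ in $\pi_1(H_1)_\Gamma$. Since $\sum(\beta_v-m_v)=\sum\beta_v$, this is the triviality of $\kappa(\gamma,\delta;\varepsilon_0)$.

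If $S$ is non-empty, twisting by one of its elements identifies it with the kernel of $\ker^1(\mathbb Q,H'')\to\ker^1(\mathbb Q,G_{\rm ab})$, for an inner form $H''$ of $H$. By (2.c), the order of this kernel depends only on the map $Z(\hat G)\to Z(\hat H)$. It is therefore $i(\varepsilon_0)$. ∎

**Note.** In proving the necessity of $\ast(\varepsilon)$, Langlands and Rapoport replace the cocharacter by one defined over $L_n$ with the same class in $\pi_1(M)$. This is not always possible. Take $G_{\mathbb Q_p}={\rm Res}_{L_4/\mathbb Q_p}{\rm GL}_2$ with the Hilbert modular datum, $n=2$, and $M$ the diagonal torus. Let $e_1,e_2$ be the standard cocharacters. The cocharacter $\lambda_0=(e_1,e_1,e_2,e_2)$ has $2\bar\lambda_0$ integral, but it is alone in its class and is not fixed by $\sigma^2$. One has to pass to another class with the same average, such as $(e_1,e_2,e_1,e_2)$. Lemma 3.4 does this in general. Lee ([Le1], [Le2]) reports gaps in this part of [LR] and works with modified conditions. Theorems 5.1 and 5.2 use the original one.
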